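\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Vlasov moments, convex metrics and emergent singular solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
The geodesic Vlasov equation has singular solutions carried by individual particles. Gibbons, Holm and Tronci asked whether singular solutions also emerge from smooth confined distributions. We answer this question for a class of $H^1$ metrics which may couple infinitely many moments and may be strictly positive definite. If the metric is convex and asymptotically bilinear in momentum, then \emph{every} smooth confined distribution of particles with positive momenta transfers all of its energy to an infinite train of Camassa-Holm peakons. For asymptotically bilinear metrics of rank one in momentum, convexity is also \emph{necessary}. No moment closure, smallness or integrability is used.
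\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{The geodesic Vlasov equation.}
A Vlasov distribution $f(z,t)$, $z=(q,p)$, is transported by the flow of a single-particle Hamiltonian $\psi$. When the total energy is a quadratic form in $f$,
\[
H=\frac12\iint f(z)\,\G(z,\tilde z)\,f(\tilde z)\,dz\,d\tilde z ,
\]
this transport is the geodesic Vlasov equation, or EPSymp,
\begin{equation}\label{vlasov}
\frac{\partial f}{\partial t}+\{f,\psi\}=0,\qquad
\psi(z,t)=\int\G(z,\tilde z)f(\tilde z,t)\,d\tilde z ,
\end{equation}
where $\{g,h\}=g_qh_p-g_ph_q$. Gibbons, Holm and Tronci \cite{GiHoTr05,GiHoTr07} showed that its $p$-moments $A_n=\int p^nf\,dp$ admit singular solutions which follow individual particles. When $H$ involves only $A_1$, the moment hierarchy closes, and these solutions include the peakons of the Camassa-Holm (CH) equation \cite{CaHo1993}.

\paragraph{Emergence of singular solutions.}
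That result provides an invariant family of solutions, but says nothing about smooth data. The first open question in \cite{GiHoTr07} is whether singular solutions emerge from a smooth confined distribution, and how the answer depends on the metric.

For the CH closure, Eckhardt and Teschl \cite{EcTe2013} used inverse spectral theory to prove McKean's conjecture that solutions with integrable momentum split into peakons. Near a peakon, Molinet \cite{Mo2018} proved asymptotic stability, and Chen and Qiao \cite{ChQi2026} recently obtained orbital stability for the $b$-equation with $b>1$. Emergence has also been observed numerically in nonintegrable closures with one or two moments \cite{FrHo2001,HoONTr2009}.

All of these results concern fluid equations, in which a single velocity field moves all particles and preserves their order. In the full equation (\ref{vlasov}), particles at the same position have different velocities and pass through one another. We know of no earlier theorem on the emergence of peakons in that setting.

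\paragraph{Summary.}
This paper treats metrics of the form
\begin{equation}\label{metric}
\G(z,\tilde z)=G(q-\tilde q)\,K(p,\tilde p),\qquad G(x)=e^{-|x|},
\end{equation}
where $K$ is convex in each momentum and behaves like $p\tilde p$ at large momenta. The precise conditions are (K1)--(K3) below. The main result, Theorem \ref{main}, states that every smooth confined distribution in $p>0$ satisfies
\[
\Big\|\,G*A_1-\sum_{j=1}^\infty c_j\,e^{-|\,\cdot\,-Q_j(t)|}\Big\|_{H^1}\to0,
\qquad \dot Q_j\to c_j>0,\qquad \sum_{j=1}^\infty c_j^2=2H
\]
as $t\to\infty$. The emerging particles carry finite momentum and vanishing mass. The case $K=p\tilde p$ is CH, for which we claim no novelty. The class also contains positive definite metrics that couple all the moments $A_2,A_3,\dots$ and do not involve $A_1$ at all.

Theorem \ref{sharp} gives a converse. For $K=\chi(p)\chi(\tilde p)$ with $\chi$ asymptotically linear, emergence holds for all data if and only if $\chi$ is convex.

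The proof combines two functionals. The first pairs mass with momentum. It is of the type introduced by Bony \cite{Bo1987}, and it was used for the Vlasov-Poisson system by Glassey, Pankavich and Schaeffer \cite{GlPaSc2008}. The second pairs momentum with energy. The main estimate shows that the growth of the first functional pays for every loss of monotonicity in the second.

\medskip\noindent
The sections are arranged as follows.
\begin{description}
\item Section \ref{review} recalls the moment equations, defines the class of metrics and constructs global solutions.
\item Section \ref{mono} derives the two monotonicity formulas.
\item Section \ref{emerge} deduces the emergence of the peakon train.
\item Section \ref{waves} constructs smooth solitary waves for nonconvex metrics.
\end{description}

\section{Review of geodesic moment dynamics}\label{review}

\subsection{Moment equations and singular solutions}
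If $K=\sum K_{nm}p^n\tilde p^{\,m}$ is entire, then $\psi=\sum\beta_np^n$ with $\beta_n=\sum_mK_{nm}\,G*A_m$. The moments of (\ref{vlasov}) then obey the geodesic hierarchy of \cite{GiHoTr07},
\[
\frac{\partial A_m}{\partial t}
=-\sum_n\Big(n\beta_n\frac{\partial A_{m+n-1}}{\partial q}+(m+n)A_{m+n-1}\frac{\partial\beta_n}{\partial q}\Big).
\]
With constant weights $w_j$, as in \cite{HoTr2009}, the singular solutions and their Hamiltonian are
\begin{equation}\label{sing}
A_n=\sum_jw_jP_j^n\,\delta(q-Q_j),\qquad
H=\frac12\sum_{j,k}w_jw_k\,K(P_j,P_k)\,G(Q_j-Q_k).
\end{equation}
Suppose that $K\sim p\tilde p$ at large momenta, and let $w_j\to0$ with $w_jP_j\to c_j$. Then $A_1\to\sum c_j\delta(q-Q_j)$, and $H$ tends to the CH peakon Hamiltonian. We call this the \emph{massless limit} of (\ref{sing}).

Since the flow conserves $\|f\|_\infty$, a bounded distribution cannot put a positive mass at a point of phase space. It is therefore the massless limit that we should expect to emerge.

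\subsection{A class of convex metrics}
Let $K$ be a smooth, symmetric, positive semidefinite kernel on $(0,\infty)^2$. We call $K$ \emph{admissible} if there are a smooth function $\chi>0$ on $(0,\infty)$ and a constant $C_0$ with the following properties, where $\nu=\min(\chi,1)$.
\begin{description}
\item[(K1)] $K$ is convex in $p$. Also $\chi$ is convex and $\chi(0+)=0$.
\item[(K2)] $0\le1-\chi'(p)\le C_0/p$.
\item[(K3)] $K(p,\tilde p)\ge\chi(p)\chi(\tilde p)/C_0$, and $k=K-\chi(p)\chi(\tilde p)$ satisfies
\[
|k|+p\,|\partial_pk|\le C_0\,\nu(p)\nu(\tilde p).
\]
\end{description}
These conditions imply
\begin{equation}\label{chi}
0<\chi\le p\chi'\le p,\qquad \chi(1-\chi')\le C_0,\qquad \lim_{p\to\infty}\chi(p)/p=1 .
\end{equation}

\paragraph{Metrics of rank one.}
Any $\chi$ as in (K1) and (K2) gives an admissible kernel $K=\chi(p)\chi(\tilde p)$. The choice $\chi=p$ is CH. Another choice is the relativistic kinetic energy $\chi=\sqrt{1+p^2}-1$.

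\paragraph{A positive definite metric.}
Put
\[
\chi_\lambda(p)=p-\frac{1-e^{-\lambda p}}{\lambda},\qquad
K=\int_1^2\chi_\lambda(p)\chi_\lambda(\tilde p)\,d\lambda,\qquad
\chi=\int_1^2\chi_\lambda\,d\lambda .
\]
Each $\chi_\lambda$ is convex and uniformly comparable to $\min(p^2,p)$. Both $\chi_\lambda-\chi$ and $p(\chi_\lambda-\chi)'$ are $O(\min(p^2,1))$. Since $k=\int_1^2(\chi_\lambda-\chi)(p)\,(\chi_\lambda-\chi)(\tilde p)\,d\lambda$, the kernel is admissible. Its coefficients are
\[
K_{nm}=\frac{(-1)^{n+m}\,(2^{n+m-1}-1)}{(n+m-1)\,n!\,m!}\qquad(n,m\ge2),
\]
and vanish otherwise. Thus every moment equation contains infinitely many moments.

This metric defines a norm on continuous $g$ with compact support in $p>0$. Indeed, $H[g]=0$ forces $\int\lambda\chi_\lambda\,g\,dp=0$ for all $q$ and all $\lambda\in[1,2]$. Differentiating twice in $\lambda$ gives $\int p^2e^{-\lambda p}g\,dp=0$, so $g=0$.

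\subsection{Conservation laws and global solutions}
An initial distribution $f_0$ is called \emph{confined} if it is $C^1$, nonnegative, not identically zero, and compactly supported in $\R\times(0,\infty)$. Through Section \ref{emerge}, $K$ is admissible and $f_0$ is confined. Constants $C$ may depend on $K$ and $f_0$, but not on $t$.

\paragraph{Local solutions.}
Let $f$ be continuous and supported in a compact rectangle in $p>0$. The identity $\psi_{qq}=\psi-2\int K(p,\tilde p)f(q,\tilde p)\,d\tilde p$ shows that $\psi$ is $C^2$. Its $C^2$ norm on the rectangle is bounded by a multiple of $\|f\|_\infty$.

Consider the map that sends $f$ to the transport of $f_0$ by the flow of $\psi$. Since $f_0$ is Lipschitz, this map is a contraction in the supremum norm on a short time interval. Its fixed point is the unique $C^1$ solution of (\ref{vlasov}), and $0\le f\le\|f_0\|_\infty$. By Gronwall's inequality, $\nabla f$ stays bounded on bounded time intervals as long as the support stays in a compact subset of $p>0$.

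\paragraph{Densities and fields.}
Define
\[
a=\int\chi f\,dp,\quad b=\int\nu f\,dp,\quad \E=\int\psi f\,dp,\quad
\beta=G*a,\quad u=G*A_1 .
\]
Then $b\le a\le A_1$ and $b\le A_0$. Conditions (K1)--(K3) give
\begin{equation}\label{psi}
\chi\beta/C\le\psi\le C\chi\beta,\qquad|\psi_q|\le\psi,\qquad 0\le\psi_p\le C\beta .
\end{equation}
Moreover, $\psi$ is convex in $p$ and vanishes at $p=0$. Hence \emph{both $\psi_p$ and $\psi/p$ are nondecreasing in $p$}.

\paragraph{Fluxes.}
The densities of mass, momentum and energy satisfy
\begin{equation}\label{cons}
\partial_tA_0+\partial_qJ_0=0,\qquad
\partial_tA_1+\partial_q(J_1+\Phi)=0,\qquad
\partial_t\E+\partial_q(J_\E+\Psi)=0 .
\end{equation}
The local fluxes are $(J_0,J_1,J_\E)=\int(1,p,\psi)\,\psi_pf\,dp$. To write the nonlocal ones, let $\psi_{<y}$ and $\psi_{>y}$ be the parts of $\psi$ generated by the particles with $q<y$ and with $q>y$. Then
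\begin{equation}\label{flux}
\Phi(y)=\iint_{q_l<y<q_r}\G(z_l,z_r)f(z_l)f(z_r)\,dz_l\,dz_r,\qquad
\Psi(y)=\int f\,\{\psi_{>y},\psi_{<y}\}\,dz .
\end{equation}
Indeed, at $q=y$ one has $\psi_q=\psi_{>y}-\psi_{<y}$, so $\Phi'=\int\psi_qf\,dp$. This gives the momentum law. The source term in the energy law is $\int\psi_tf\,dp$, and the symmetry of $\G$ gives
\[
\int_{q>y}\psi_tf\,dz=\int\psi_{>y}\,f_t\,dz=\int f\,\{\psi_{>y},\psi\}\,dz=\Psi(y).
\]

All the fluxes have compact support. Therefore
\[
\N=\int A_0\,dq,\qquad M=\int A_1\,dq,\qquad 2H=\int\E\,dq
\]
are positive constants, and $\beta\le u\le M$. By (\ref{psi}) and $\chi'\le1$, every characteristic obeys
\begin{equation}\label{char}
0\le\dot q\le C\beta,\qquad\Big|\frac{d}{dt}\log\chi(p)\Big|\le C\beta .
\end{equation}
So the support cannot leave every compact subset of $p>0$ in finite time. This proves the following.

\begin{theorem}
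For an admissible metric, every confined $f_0$ generates a unique global $C^1$ solution of (\ref{vlasov}), which is confined at each time.
\end{theorem}

\section{Monotone functionals of the moments}\label{mono}

For a density $g$ on the line, write $G*g=g^L+g^R$, where $g^L(y)$ and $g^R(y)$ are the contributions from the left and the right of $y$. Put
\[
\Phi_0(y)=a^L(y)\,a^R(y)=\iint_{l<y<r}G(r-l)\,a(l)a(r)\,dl\,dr .
\]
Condition (K3) gives
\begin{equation}\label{compare}
\Phi_0/C\le\Phi\le C\Phi_0,\qquad\Phi\le\Phi_0+Cb^Lb^R,\qquad|\E-a\beta|\le Cb\,(G*b).
\end{equation}
The momentum lying ahead of the point $y$ is
\[
F(y,t)=\int_y^\infty A_1\,dq,\qquad\text{and}\qquad\partial_tF=J_1+\Phi .
\]

\subsection{Mass and momentum}
The functional $\int FA_0\,dy$ lies between $0$ and $M\N$. By (\ref{cons}),
\[
\frac{d}{dt}\int FA_0\,dy=\int(A_0J_1-A_1J_0)\,dy+\int A_0\Phi\,dy .
\]
With tildes denoting evaluation at $(y,\tilde p)$, convexity gives
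\[
A_0J_1-A_1J_0=\frac12\iint(p-\tilde p)(\psi_p-\tilde\psi_p)\,f\tilde f\,dp\,d\tilde p\ge0 .
\]
It follows from (\ref{compare}) that
\begin{equation}\label{D0}
\int_0^\infty D_0\,dt<\infty,\qquad
D_0=\int A_0\Phi_0\,dy=\iiint_{l<x<r}G(r-l)\,a(l)A_0(x)a(r).
\end{equation}

In $D_0$ the mass density stands between two factors of $a$. We shall also need to control
\[
T=\iiint b(x_1)\,b(x_2)\,a(x_3)\,e^{-\operatorname{diam}\{x_1,x_2,x_3\}}\,dx_1dx_2dx_3 ,
\]
in which the three points may come in any order. Four of the six orderings have a factor $b$ in the middle. Each contributes at most $D_0$, since $b\le A_0$ and $b\le a$. The other two contribute
\[
2\int a\,b^Lb^R\le\int a\,\big[(b^L)^2+(b^R)^2\big].
\]
Now $(b^L)^2(y)\le2\iint_{l<x<y}G(y-l)\,a(l)A_0(x)$, and similarly for $b^R$. Hence $T\le8D_0$. Since $|x-l|+|x-r|\ge\operatorname{diam}\{l,x,r\}$, we obtain
\begin{equation}\label{T}
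\int a\,b^Lb^R\,dy+\int b\,\beta\,(G*b)\,dy\le CD_0 .
\end{equation}

\subsection{Momentum and energy}
Let $\Theta\in C^1[0,M]$ be nonincreasing, put $\theta=-\Theta'\ge0$, and define
\[
\Lambda_\Theta(t)=\int\Theta(F)\,\E\,dy .
\]
This functional is bounded, and it favors energy near the front of the distribution. Since $\partial_y\Theta(F)=\theta(F)A_1$, the conservation laws give
\begin{equation}\label{Ldot}
\dot\Lambda_\Theta=\int\theta(F)\,\big[(A_1J_\E-\E J_1)+(A_1\Psi-\E\Phi)\big]\,dy .
\end{equation}

\paragraph{The local fluxes.}
The first term is nonnegative, because $\psi/p$ and $\psi_p$ are both nondecreasing in $p$:
\[
A_1J_\E-\E J_1=\frac12\iint p\tilde p\,\Big(\frac{\psi}{p}-\frac{\tilde\psi}{\tilde p}\Big)(\psi_p-\tilde\psi_p)\,f\tilde f\,dp\,d\tilde p\ge0 .
\]

\paragraph{The nonlocal fluxes.}
Write $K_l=K(p,p_l)$ and $\chi_l=\chi(p_l)$, and similarly for $k$, $\nu$ and the index $r$. By (\ref{flux}), $\Psi(y)$ is the integral of $f(z)f(z_l)f(z_r)B$ over all $z$ and over $q_l<y<q_r$, where
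\begin{equation}\label{B}
B=G(q-q_l)G(q-q_r)\big[\sgn(q_r-q)\,K_r\,\partial_pK_l+\sgn(q-q_l)\,K_l\,\partial_pK_r\big].
\end{equation}
We have
\[
K_r\,\partial_pK_l-\chi\chi'\chi_l\chi_r=k_r\,\partial_pK_l+\chi\chi_r\,\partial_pk_l .
\]
By (K3) and $\chi\le p$, the right side is $O\big(\nu\,(\nu_r\chi_l+\nu_l\chi_r)\big)$. The same holds with $l$ and $r$ exchanged. These errors contribute at most $C\int b\beta\,(G*b)\le CD_0$ to $\Psi(y)$, uniformly in $y$.

In the remaining part of $B$, the two signs cancel unless $q_l<q<q_r$. That part therefore equals
\[
2\,G(q_r-q_l)\,\chi\chi'\,\chi_l\chi_r\,\mathbf 1_{\{q_l<q<q_r\}} .
\]
By (\ref{chi}), $\chi\chi'\ge\chi-C_0$. The error caused by $C_0$ involves only the mass lying \emph{between} $q_l$ and $q_r$, and this is exactly what $D_0$ measures. Thus
\[
\Psi(y)\ge\Psi_0(y)-CD_0,\qquad
\Psi_0(y)=2\iint_{l<y<r}G(r-l)\,a(l)a(r)\Big(\int_l^ra\Big)dl\,dr .
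\]
Since $A_1\ge a$ and $G*b\le\beta\le M$, this estimate and (\ref{compare}) give
\begin{align*}
A_1\Psi&\ge a\Psi_0-CD_0A_1,\\
\E\Phi&\le a\beta\Phi+Cb\,(G*b)\Phi\le a\beta\Phi_0+Ca\,b^Lb^R+CA_0\Phi_0 .
\end{align*}
Substituting in (\ref{Ldot}) and using (\ref{T}), we find
\begin{equation}\label{Lineq}
\dot\Lambda_\Theta\ge\int\theta(F)\,a\,(\Psi_0-\beta\Phi_0)\,dy-C\|\theta\|_\infty D_0 .
\end{equation}

\paragraph{Positivity of the main term.}
We have $\beta\Phi_0=(a^L)^2a^R+a^L(a^R)^2$, and
\[
(a^L)^2a^R=2\iiint_{l<x<y<r}G(r-l)\,G(x-y)\,a(l)a(x)a(r)\,dl\,dx\,dr .
\]
The term $a^L(a^R)^2$ is the same integral over $l<y<x<r$. Hence
\[
\Psi_0-\beta\Phi_0=2\iiint_{l<x<r,\ l<y<r}G(r-l)\big(1-G(x-y)\big)\,a(l)a(x)a(r)\,dl\,dx\,dr\ge0 .
\]
Its integral against $a(y)\,dy$ is $4D_1$, where
\[
D_1=\int_{x_1<x_2<x_3<x_4}G(x_4-x_1)\big(1-G(x_3-x_2)\big)\prod_{i=1}^4a(x_i)\,dx_i .
\]

By (\ref{D0}) and (\ref{Lineq}), the function $\Lambda_\Theta+C\|\theta\|_\infty\int_0^tD_0$ is bounded and nondecreasing. So $\Lambda_\Theta$ converges. Taking $\theta=1$ shows that $D_1$ is integrable in time. Finally, any $C^1$ function is a difference of two nonincreasing $C^1$ functions. We have proved the following.

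\begin{theorem}\label{monothm}
For an admissible metric and confined data, $\int_0^\infty(D_0+D_1)\,dt<\infty$. Moreover, $\int\Theta(F)\,\E\,dy$ converges as $t\to\infty$ for every $\Theta\in C^1[0,M]$.
\end{theorem}

\section{Emergence of singular solutions}\label{emerge}

We now derive the peakon train from Theorem \ref{monothm}. The result is stated at the end of the section.

\subsection{Dispersal of the mass}
Suppose that an interval of length $L$ contains mass at least $\eta$. Divide it into three consecutive pieces, each of mass at least $\eta/3$. The particles in the interval with $p<\delta:=\eta/(6L\|f_0\|_\infty)$ have total mass at most $\eta/6$. So the integral of $a$ over each piece is at least $\chi(\delta)\eta/6$, and
\[
D_0\ge e^{-L}\,\frac{\eta}{3}\Big(\frac{\chi(\delta)\eta}{6}\Big)^2 .
\]
Particle speeds are bounded. If a unit interval holds mass $\eta$ at time $t$, an interval of fixed length therefore holds this mass throughout $[t,t+1]$. By (\ref{D0}), this cannot happen for arbitrarily large $t$. Hence
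\begin{equation}\label{mass}
\|G*A_0\|_\infty\to0 .
\end{equation}

For every $\delta>0$ there is a constant $C_\delta$ with $0\le p-\chi\le\delta p+C_\delta$. Thus (\ref{mass}) implies
\begin{equation}\label{ultra}
\|G*(A_1-a)\|_\infty\to0 .
\end{equation}
Up to errors $O(b\,(G*b))$, both $\E$ and $J_1$ lie between $a\beta$ and $uA_1$, by (K3) and (\ref{chi}). Also $\int(uA_1-a\beta)=\int(A_1+a)\,G*(A_1-a)$. Consequently
\begin{equation}\label{L1}
\|\E-uA_1\|_{L^1}+\|J_1-uA_1\|_{L^1}\to0 .
\end{equation}

\subsection{Concentration of the momentum}
We claim that, for all $0<\delta<R$,
\begin{equation}\label{conc}
\iint_{\delta\le y-x\le R}A_1(x,t)A_1(y,t)\,dx\,dy\to0 .
\end{equation}
Suppose instead that the integral is bounded away from zero along $t_n\to\infty$. Divide the line into cells of length $\delta/4$. Call two cells \emph{linked} if the gap between them lies in $[\delta/2,R]$. Only linked pairs contribute to (\ref{conc}), and each cell is linked to at most $L_0$ others, where $L_0$ depends on $\delta$ and $R$. The pairs in which one cell has momentum below $\eta$ contribute at most $L_0\eta M$. Hence, for some fixed $\eta>0$, at each time $t_n$ two linked cells both have momentum at least $\eta$.

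Enlarge these two cells by $\delta/8$ at each end. The flux $J_1+\Phi$ is bounded in $L^1$, because
\begin{equation}\label{PhiL1}
\int\Phi\,dy\le C\iint|x-y|\,G(x-y)\,A_1(x)A_1(y)\,dx\,dy .
\end{equation}
Testing (\ref{cons}) with a Lipschitz cutoff shows that each enlarged cell has momentum at least $\eta/2$ on $[t_n,t_n+\tau]$, with $\tau>0$ independent of $n$. By (\ref{ultra}), the integral of $a$ over each is then at least $\eta/4$ for large $n$. Placing $x_1,x_2$ in the left cell and $x_3,x_4$ in the right one gives
\[
D_1\ge\tfrac14(\eta/4)^4\,e^{-R-\delta}\,(1-e^{-\delta/4})\qquad\text{on }[t_n,t_n+\tau].
\]
This contradicts Theorem \ref{monothm} and proves (\ref{conc}).

The weight $|x|G(x)$ vanishes at zero and at infinity. So (\ref{conc}) and (\ref{PhiL1}) also give
\begin{equation}\label{Phi0}
\|\Phi\|_{L^1}\to0 .
\end{equation}

\subsection{The momentum coordinate}
Since particles cross, we label positions by the momentum ahead of them. For $0<s<M$, define
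\[
X(s,t)=\sup\{y:F(y,t)\ge s\},\qquad
U(s,t)=u(X(s,t),t)=\int_0^MG\big(X(s,t)-X(s',t)\big)\,ds' .
\]
The function $X$ is nonincreasing in $s$, satisfies $F(X)=s$, and carries $ds$ to $A_1\,dy$. By (\ref{L1}),
\[
\int\Theta(F)\,\E\,dy=\int_0^M\Theta\,U\,ds+o(1).
\]
Since $0\le U\le M$, Theorem \ref{monothm} shows that $U(\cdot,t)$ converges weak-$*$ in $L^\infty(0,M)$ to a function $V$.

\paragraph{The limit is monotone.}
For $\phi\in C_c^1(0,M)$, the momentum law gives $\partial_t(\phi(F)A_1)=-\partial_y\big(\phi(F)(J_1+\Phi)\big)$. Hence, by (\ref{L1}) and (\ref{Phi0}),
\begin{equation}\label{speed}
\frac{d}{dt}\int_0^M\phi X\,ds=\frac{d}{dt}\int y\,\phi(F)A_1\,dy
=\int\phi(F)(J_1+\Phi)\,dy\to\int_0^M\phi V\,ds .
\end{equation}
Thus $X/t\to V$ as distributions in $s$. In particular, $V$ is nonincreasing.

\paragraph{The limit is a step function.}
Take any sequence $t_n\to\infty$, and put $d_n(s,s')=X(s,t_n)-X(s',t_n)\ge0$ for $s<s'$. Pass to a subsequence along which $d_n$ has a limit in $[0,\infty]$ for every rational pair. Let $O$ be the union of the rational intervals $(s,s')$ for which this limit is finite. Let $I_j$ be the components of $O$. We claim that
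\begin{equation}\label{alt}
d_n(s,s')\to
\begin{cases}
0&\text{if $s$ and $s'$ belong to the same $I_j$,}\\
\infty&\text{if $(s,s')$ is contained in no $I_j$.}
\end{cases}
\end{equation}

In the first case, choose $\eta>0$ with $[s-\eta,s'+\eta]\subset I_j$. Finitely many of the rational intervals cover this interval, so $d_n(s-\eta,s'+\eta)\le R$ for some $R$. If $d_n(s,s')\ge\delta>0$, then $\delta\le d_n\le R$ on the square $(s-\eta,s)\times(s',s'+\eta)$. By (\ref{conc}), this can happen for only finitely many $n$.

In the second case, $(s,s')$ contains a point outside $O$. It therefore contains a rational interval around that point, on which the limit is infinite. This proves (\ref{alt}).

The two cases cover almost all pairs. By dominated convergence, $U(\cdot,t_n)\to\sum_j|I_j|\,\mathbf 1_{I_j}$ almost everywhere. Hence
\[
V=\sum_j|I_j|\,\mathbf 1_{I_j}.
\]
Since $V$ is nonincreasing, the intervals are consecutive, begin at $s=0$, and come in order of nonincreasing length. We may write
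\[
I_j=(s_{j-1},s_j),\qquad s_0=0,\qquad c_j=s_j-s_{j-1},\qquad c_1\ge c_2\ge\dots
\]
The number of intervals of length $c>0$ is $|\{V=c\}|/c$. So $V$ determines the intervals, and they do not depend on the subsequence. It follows that (\ref{alt}) holds for the full limit $t\to\infty$, and that $U\to V$ almost everywhere. Moreover,
\[
\sum_jc_j\le M,\qquad\sum_jc_j^2=\int_0^MV\,ds=\lim_{t\to\infty}\int uA_1\,dy=2H>0 .
\]

\subsection{The peakon train}
Choose $\phi_j\in C_c^1(I_j)$ with $\phi_j\ge0$ and $\int\phi_j=1$, and define
\[
Q_j(t)=\int_0^M\phi_j(s)X(s,t)\,ds .
\]
By (\ref{speed}), $\dot Q_j\to c_j$. By (\ref{alt}), $X(s,t)-Q_j(t)$ tends to zero for $s\in I_j$, and to $\pm\infty$ for $s$ outside the closure of $I_j$. In particular, $Q_j-Q_{j+1}\to\infty$. Together with (\ref{L1}), this also shows that
\[
A_1(Q_j+\cdot\,,t)\to c_j\,\delta,\qquad\E(Q_j+\cdot\,,t)\to c_j^2\,\delta
\]
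as distributions.

Put $s_*=\sum c_j$. Then
\[
u-\sum_jc_jG(\cdot-Q_j)=\sum_j\int_{I_j}\big[G(\cdot-X)-G(\cdot-Q_j)\big]\,ds+\int_{s_*}^MG(\cdot-X)\,ds .
\]
The first term tends to zero in $H^1$, by continuity of translations and dominated convergence. Since $G-G''=2\delta$, the squared $H^1$ norm of the second term is
\[
2\int_{s_*}^M\!\!\int_{s_*}^MG\big(X(s,t)-X(s',t)\big)\,ds\,ds' ,
\]
which tends to zero by (\ref{alt}).

For the higher moments, H\"older's inequality on $S=[Q_j-1,Q_j+1]$ gives
\[
\Big(\int_SA_1\Big)^n\le\Big(\int_SA_0\Big)^{n-1}\int_SA_n .
\]
By (\ref{mass}), $\int_SA_n\to\infty$ for every $n\ge2$.

\subsection{The train is infinite}
Suppose that there are only finitely many peakons, and let $c>0$ be their least speed. We shall obtain incompatible upper and lower bounds for the energy behind them,
\[
W(t)=\int\varphi\,\E\,dy,\qquad\varphi(y,t)=\frac1{1+e^{(y-ct/4)/2}} .
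\]
The upper bound follows the almost monotonicity method of Martel and Merle \cite{MaMe2001}, used for CH in \cite{Mo2018}.

\paragraph{Upper bound.}
Convergence in $H^1$ implies that $u\to0$ uniformly on $y\le3ct/4$. Let $v=\sqrt G*A_1$. Since $\sqrt G\le\sqrt G*G$, we have $\beta\le v\le\sqrt G*u$. So $v$ is bounded, and $v\to0$ uniformly on $y\le ct/2$. By (\ref{cons}),
\[
\dot W=\int|\varphi_y|\,\Big(\frac c4\,\E-J_\E-\Psi\Big)\,dy .
\]
From (\ref{psi}) we have $J_\E\le Cv\E$ and $a\beta\le C\E$. From (\ref{B}) we have $|B|\le C\,G(q-q_l)G(q-q_r)\chi\chi_l\chi_r$. The weight satisfies $|\varphi(l)-\varphi(x)|\le2|\varphi_y(x)|\,e^{|x-l|/2}$. Therefore
\begin{align*}
\int|\varphi_y\Psi|\,dy
&\le C\iiint|\varphi(l)-\varphi(r)|\,G(x-l)G(x-r)\,a(l)a(x)a(r)\\
&\le C\int|\varphi_y|\,a\beta v\,dy\le C\int|\varphi_y|\,v\,\E\,dy ,
\end{align*}
and $\dot W\ge\int|\varphi_y|\,(c/4-Cv)\,\E\,dy$.

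For large $t$, this integrand is nonnegative on $y\le ct/2$. On $y>ct/2$, both $\varphi$ and $|\varphi_y|$ are at most $e^{-ct/8}$. Hence $\dot W\ge-Ce^{-ct/8}$. Also $W\to0$, because $\E\le CuA_1$. Integrating from $t$ to infinity gives, for large $t$,
\begin{equation}\label{upper}
W(t)\le Ce^{-ct/8}.
\end{equation}

\paragraph{Lower bound.}
For the characteristic starting at $z$, let $\sigma(z,t)=\int_0^t\beta(q(\tau),\tau)\,d\tau$. By (\ref{mass}),
\[
\int f_0\,\sigma\,dz=\int_0^t\!\!\int\beta A_0\,dy\,d\tau=\int_0^t\!\!\int a\,(G*A_0)\,dy\,d\tau=o(t).
\]
So at each time $t$, particles of total mass at least $\N/2$ satisfy $\sigma\le\gamma(t)$, for some function $\gamma(t)=o(t)$. By (\ref{char}), these particles lie in the interval $S=\{|y|\le C(1+\gamma)\}$ and have $\chi(p)\ge e^{-C\gamma}/C$. For large $t$ we have $\varphi\ge1/2$ on $S$, and so
\[
W(t)\ge\frac1C\int_Sa\beta\,dy\ge\frac{e^{-|S|}}{C}\Big(\int_Sa\,dy\Big)^2\ge e^{-o(t)} .
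\]
This contradicts (\ref{upper}), and completes the proof of the main result.

\begin{theorem}[Emergence of singular solutions]\label{main}
Let $f$ solve the geodesic Vlasov equation (\ref{vlasov}), with the metric (\ref{metric}), admissible $K$ and confined initial data. Then there are an infinite sequence $c_1\ge c_2\ge\dots>0$, with
\[
\sum_{j=1}^\infty c_j^2=2H,\qquad\sum_{j=1}^\infty c_j\le M,
\]
and $C^1$ curves $Q_j(t)$, such that the following hold as $t\to\infty$.
\begin{enumerate}
\item The curves separate: $\dot Q_j\to c_j$ and $Q_j-Q_{j+1}\to\infty$.
\item The first moment resolves into peakons:
\[
\Big\|\,G*A_1(t)-\sum_{j=1}^\infty c_j\,e^{-|\,\cdot\,-Q_j(t)|}\Big\|_{H^1(\R)}\to0 .
\]
\item In the frame of $Q_j$, the densities $A_1$ and $\E$ converge as distributions to $c_j\delta$ and $c_j^2\delta$.
\item The peakons are massless: $\|G*A_0\|_\infty\to0$, while $\int_{|q-Q_j|\le1}A_n\,dq\to\infty$ for every $n\ge2$.
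\end{enumerate}
\end{theorem}

The limits in the last two statements are those of the massless limit of (\ref{sing}). The theorem also bounds the leading speed in terms of the data, since $c_1\ge\sum c_j^2/\sum c_j\ge2H/M$.

\section{Nonconvex metrics and smooth solitary waves}\label{waves}

Now let $K=\chi(p)\chi(\tilde p)$, with $\chi$ smooth and positive, and suppose that $\chi''(p_0)<0$ at some $p_0>0$. We construct a confined traveling wave from trapped particles, in the manner of Bernstein, Greene and Kruskal \cite{BeGrKr1957}.

Choose a compact interval $S\subset(0,\infty)$, centered at $p_0$, on which $\chi''<0$. Put
\[
c=\chi'(p_0),\qquad g(p,\beta)=\chi(p)\beta-cp .
\]
The function $g(\cdot,1)$ has a strict maximum on $S$ at $p_0$, and $g$ increases with $\beta$. So we may choose $E<g(p_0,1)$ such that $g(\cdot,1)<E$ at both ends of $S$ and $g(\cdot,1/2)<E$ throughout $S$.

Let $\Gamma(x)=x^2e^{-1/x}$ for $x>0$ and $\Gamma(x)=0$ otherwise. This function is smooth and convex. Define
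\[
\alpha(\beta)=\int_S\chi(p)\,\Gamma\big(g(p,\beta)-E\big)\,dp,\qquad\Omega(\beta)=\int_0^\beta\alpha .
\]
Then $\alpha$ is smooth and convex, vanishes for $\beta\le1/2$, and is positive at $\beta=1$. Convexity gives $2\Omega(\beta)<\beta\alpha(\beta)$ wherever $\alpha(\beta)>0$. Hence $\Omega/\beta^2$ is strictly increasing wherever it is positive.

With $\lambda=1/(4\Omega(1))$, solve
\[
\beta''=\beta-2\lambda\alpha(\beta),\qquad\beta(0)=1,\qquad\beta'(0)=0 .
\]
Then $\beta''(0)=1-\alpha(1)/(2\Omega(1))<0$. The first integral is $(\beta')^2=\beta^2-\Omega(\beta)/\Omega(1)$, whose right side is positive for $0<\beta<1$. So $\beta(q)$ is even and decreases to zero as $|q|\to\infty$. Set
\[
f_0(q,p)=\lambda\,\Gamma\big(g(p,\beta(q))-E\big)\,\mathbf 1_S(p).
\]
By the choice of $E$, this distribution is smooth and confined. It has $a=\lambda\alpha(\beta)$, so the bounded function $\beta$ equals $G*a$. Thus $\psi-cp=g(p,\beta(q))$ and $\{f_0,\psi-cp\}=0$. It follows that $f_0(q-ct,p)$ solves (\ref{vlasov}).

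All moments of this solution are smooth profiles moving at constant speed, so no singular solution emerges from it. Combining the construction with Theorem \ref{main} gives the following criterion.

\begin{theorem}[Convexity criterion]\label{sharp}
Let $\chi$ be smooth and positive on $(0,\infty)$, with $\chi(0+)=0$ and $\chi'=1+O(1/p)$ as $p\to\infty$. For the metric $\G=\chi(p)\,e^{-|q-\tilde q|}\chi(\tilde p)$, the conclusions of Theorem \ref{main} hold for all confined data if and only if $\chi$ is convex. If $\chi$ is not convex, there is a smooth confined solitary wave.
\end{theorem}

For example, take $\chi=p+\varepsilon(1-e^{-p})$ with $\varepsilon\ge-1$. Peakons emerge from all confined data exactly when $\varepsilon\le0$. The CH metric $\varepsilon=0$ is the boundary between the two behaviors.

\section{Open questions for future work}

\paragraph{The asymptotic speeds.}
Theorem \ref{main} accounts for all of the energy, but gives only an inequality for the momentum. For CH, a trace formula yields $\sum c_j=M$, and simplicity of the spectrum makes the speeds distinct \cite{EcTe2013}. We have not proved either property for general admissible metrics, nor obtained a rate of convergence.

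\paragraph{Other metrics and other data.}
The cancellation in (\ref{B}) uses the exponential kernel, so smoother spatial kernels would need a further estimate. Positivity of the momenta is used to bound both functionals, and the argument does not cover counter-propagating beams. It would also be interesting to know whether the smooth waves of Section \ref{waves} are stable, and whether general solutions for nonconvex metrics separate into such waves and peakons.

\end{document}
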